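# Persistence of hyperbolic geodesic flows: all supercritical levels, exact speeds, and non-convex Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland and Golé proved that the geodesic flow of a closed hyperbolic manifold persists, along a sequence of large and roughly determined speeds, in every complete, convex, superquadratic, time-periodic Lagrangian system. We prove this for all Tonelli Lagrangians, for all non-elementary hyperbolic deck groups, and at every level above the critical value. For electromagnetic systems with negatively curved kinetic energy, we show that every large speed is attained exactly. For general Lagrangians, gaps occur at arbitrarily high speeds. Finally, we prove that the ergodic form of the theorem needs no convexity. In particular, it holds for every Reeb flow on the cosphere bundle.

## 1. Introduction

Throughout, $M$ is a closed connected smooth Riemannian manifold, $\tilde M$ is its universal cover, and $\mathbb T=\mathbb R/\mathbb Z$. A *Tonelli Lagrangian* is a $C^2$ function $L:TM\times\mathbb T\to\mathbb R$ that is superlinear in $v$, has $\partial_v^2L>0$, and has a complete Euler–Lagrange flow $\phi_t$.

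A *minimizer* is a curve in a cover of $M$ whose segments minimize $\int L\,dt$ for fixed endpoints and times. We write
$$\delta(\gamma;a,b)=\frac{d(\gamma(a),\gamma(b))}{b-a},$$
and $d_H$ for Hausdorff distance. A *semiconjugacy* from $\phi_t$ to a flow $g_t$ is a continuous surjection $f$ with $f(\phi_tz)=g_{\alpha(z,t)}f(z)$, where each $\alpha(z,\cdot)$ is an increasing homeomorphism of $\mathbb R$.

### 1.1 Previous results

**Theorem** (Boyland–Golé [BG1, Theorems 1 and 3], [BG2]). *Let $M$ have constant negative curvature, and let $L$ be Tonelli with $L\ge C|v|^2$, $C>0$. There are sequences $k_i\to\infty$, $\kappa_i$, $T_i$ with the following properties. Every geodesic of $\tilde M$ is within distance $\kappa_i$ of a minimizer $\gamma$ with the same endpoints, and $k_i\le\delta(\gamma;a,b)\le k_{i+1}$ for $b-a\ge T_i$. There are compact invariant sets, with the same speed bounds, that are semiconjugate to the geodesic flow.*

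To my knowledge this is still the best result for time-periodic systems. The authors note in [BG2] that their main lemma needs the quadratic lower bound. In [BG1] they point out that the theorem has to allow gaps in the speeds, and they exhibit such a gap on the torus.

The related results are as follows.

* Riemannian metrics were treated by Morse [Mo], Klingenberg [Kl] and Gromov [Gr2]. Autonomous Lagrangians above Mañé's critical value reduce to Finsler metrics [CIPP], so I claim no novelty for Theorem A in the autonomous case.
* Boyland [Bo] attached a measure of the geodesic flow to each ergodic measure of positive speed. See also [GGL].
* Without convexity, invariant measures with *homological* rotation vectors were found by Viterbo [Vit], Vichery [Vic] and Bisgaard [Bi]. Macarini and Schlenk [MS] proved positive entropy for Reeb flows on cosphere bundles of a class of manifolds that includes the negatively curved ones.
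* Bramham and de Pooter [BdP] recently obtained a semiconjugacy from such Reeb flows to the geodesic flow. They assume that *all* Reeb orbits are uniformly coarsely minimal.

### 1.2 New results

Let $\hat M\to M$ be a regular cover with deck group $G$. Put $A_k(\gamma)=\int(L+k)\,dt$ and define the critical value
$$c=-\inf\{A_0(\gamma)/n:\ \gamma:[a,a+n]\to\hat M\text{ closed},\ n=1,2,\dots\}.$$
Call $\gamma:[a,b]\to\hat M$ a *$k$-minimizer* if $A_k(\gamma)\le A_k(\beta)$ for every absolutely continuous $\beta:[a',b']\to\hat M$ with the same endpoints and with $a'-a,\ b'-b\in\mathbb Z$. This is the free-time minimization of Mañé [Mn] and Mather [Ma2].

The property passes to subsegments, and it implies that $\gamma$ is a minimizer. A curve defined on $\mathbb R$ is a $k$-minimizer if all its segments are. Let $X_k\subset TM\times\mathbb T$ be the union of the orbits of these curves.

**Theorem A.** *Let $G$ be a non-elementary Gromov hyperbolic group, and let $L$ be any Tonelli Lagrangian.*

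1. *For every $k>c$ there is $\kappa$ such that every geodesic line $\Gamma$ of $\hat M$ has a $k$-minimizer $\gamma$ with $\gamma(\pm\infty)=\Gamma(\pm\infty)$ and $d_H(\gamma,\Gamma)\le\kappa$.*
2. *For every $k>c$, the set $X_k$ is compact, invariant, and semiconjugate to the geodesic flow of $G$. If $G=\pi_1N$ with $N$ closed and negatively curved, this flow may be taken to be the geodesic flow on $T^1N$.*
3. *Given $S>0$, for all large $k$ every $k$-minimizer satisfies $\delta(\gamma;a,b)\ge S$ whenever $b-a\ge4$. The sets $X_k$ leave every compact set as $k\to\infty$.*

The Boyland–Golé theorem follows, with $T_i=4$: choose levels inductively using (3), and take $k_{i+1}$ larger than both $k_i+1$ and the maximal speed on the $i$-th set. Theorem A also covers, for example, $L=(1+|v|^2)^{p/2}-V(x,t)$ with $1<p<2$.

The range $k>c$ is optimal. For $k<c$ there are no $k$-minimizers, since a competitor can repeat a loop of negative action. For $L=|v|^2/2$ we have $c=0$, and all $0$-minimizers are constant.

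The next result concerns the speed gaps. Write $\bar s(\gamma)=\limsup_{t\to\infty}\delta(\gamma;0,t)$.

**Theorem B.** *Let $M$ have sectional curvature $\le-1$, and let*
$$L=\tfrac12|v|^2+\theta_{x,t}(v)-V(x,t),$$
*where the one-form $\theta$ and the potential $V$ are $C^2$ and 1-periodic in $t$. There are $s_0$ and $C$ such that the following hold for **every** $s\ge s_0$.*

1. *Every geodesic $\Gamma$ of $\tilde M$ has a minimizer $\gamma$ with the same endpoints, with $d_H(\gamma,\Gamma)\le C/s$ and $\bar s(\gamma)=s$.*
2. *Let $m$ be an ergodic probability measure of the geodesic flow. For $m$-almost every $\Gamma$, one can choose $\gamma$ so that also $d(\gamma(t),\Gamma(st))=o(|t|)$ as $t\to\pm\infty$.*

Proposition 5 shows that this fails for some Lagrangians in the Boyland–Golé class.

Finally we drop convexity. For $H\in C^2(T^*M\times\mathbb T)$, let $\ell=p\cdot\partial_pH-H$ be the action integrand. Assume:

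**(H)** The Hamiltonian flow is complete, and both $H/|p|$ and $\ell/(1+|\partial_pH|)$ tend to $+\infty$ uniformly as $|p|\to\infty$.

These conditions are close to those of Abbondandolo and Figalli [AF]. They hold for the Legendre dual of every Tonelli Lagrangian, where $\ell=L$. They also hold if $H=F^2/2$ outside a compact set, where $F(x,p,t)$ is any positive smooth function that is homogeneous of degree one in $p\ne0$.

Let $m$ be an ergodic probability measure of the geodesic flow $g_t$. A vector is *$m$-generic* if its forward orbit equidistributes to $m$. An invariant measure $\mu$ *tracks $m$ with speed $s>0$* if, for $\mu$-almost every orbit, a lift $\gamma$ to $\tilde M$ of its projection satisfies
$$d(\gamma(t),\Gamma(st))=o(|t|)\qquad(t\to\pm\infty)$$
for some $m$-generic unit speed geodesic $\Gamma$.

**Theorem C.** *Let $M$ have curvature $\le-1$, and let $H$ satisfy (H). For every $s>0$ there is $S$ such that every ergodic $m$ is tracked, with a speed $s'\in[s,S]$, by an ergodic probability measure $\mu$ of the Hamiltonian flow with $\int(\ell+|\partial_pH|)\,d\mu\le S$. Moreover:*

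1. *There is a Borel map $f$ to $T^1M$, defined on an invariant set of full $\mu$-measure, with $f(\phi_tz)=g_{\alpha(z,t)}f(z)$. Each $\alpha(z,\cdot)$ is an increasing homeomorphism of $\mathbb R$, and $f_*\mu$ is equivalent to $m$.*
2. *The endpoints of $m$-almost every geodesic are joined by a Hamiltonian orbit that tracks it with speed $s'$.*
3. *The entropies satisfy $h_\mu(\phi)\ge s'h_m(g)$.*

**Corollary D.** *Let $M$ be as in Theorem C, and let $\Sigma\subset T^*M$ be any smooth fiberwise star-shaped hypersurface. Every ergodic $m$ is tracked by an ergodic measure of the Reeb flow of $\Sigma$, with speed bounded below by a positive constant independent of $m$. Conclusions (1)–(3) hold.*

Unlike [BdP], the corollary assumes nothing about the orbits. Its conclusion is measurable rather than topological. I do not know whether bounded shadowing of *every* geodesic survives without convexity.

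## 2. Proof of Theorem A

We use three standard results.

* **Tonelli's theorem** [Ma1]. Minimizers with given endpoints and times exist, are $C^2$, and solve the Euler–Lagrange equation.
* **The Morse lemma** [BH, III.H]. In a proper geodesic hyperbolic space, such as $\hat M$, a quasi-geodesic segment or line is at bounded Hausdorff distance from any geodesic with the same endpoints. The bound depends only on the space and the quasi-geodesic constants. Distinct boundary points are joined by a geodesic line.
* **The geodesic flow of $G$** [Gr1, §8.3], [Mi]. Let $\partial^2G$ be the space of pairs of distinct boundary points. The space $\mathcal G=\partial^2G\times\mathbb R$ carries a proper metric and a proper cocompact isometric $G$-action. This action lifts the action on $\partial^2G$ and commutes with $g_t(\xi,\eta,u)=(\xi,\eta,u+t)$. Orbit maps $G\to\mathcal G$ are quasi-isometries, and the lines $u\mapsto(\xi,\eta,u)$ are uniform quasi-geodesics from $\xi$ to $\eta$. The geodesic flow of $G$ is the induced flow on $\mathcal G/G$. For $G=\pi_1N$ as in the theorem, $T^1\tilde N$ has all these properties.

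**Lemma 1.** *Let $I\subset(c,\infty)$ be compact. There is $C$ such that, for $k\in I$, every $k$-minimizer defined on an interval of length at least 1 satisfies*
$$|\dot\gamma|\le C,\qquad b-a\le C\big(d(\gamma(a),\gamma(b))+1\big)\quad(a<b).$$

*Proof.* Two points at distance $d$ can be joined at speed at most 1, in time at most $d+1$, with any prescribed initial and final times modulo 1. There is $B$ such that these curves satisfy $|A_k|\le B(d+1)$ for all $k\in I\cup\{c\}$.

Let $\beta:[a,b]\to\hat M$ be any curve whose endpoints are at distance $d$. Close it up by one of these curves to a loop of integer period. The loop has $A_c\ge0$, so
$$A_k(\beta)\ge(k-c)(b-a)-B(d+1).\tag{1}$$
A $k$-minimizer also satisfies
$$A_k(\gamma|_{[a,b]})\le B(d+1).\tag{2}$$
Together these give the second inequality of the lemma.

By superlinearity, $L+k\ge(B+1)|v|-B'$ for some $B'$. By (2), $\gamma$ has length at most $B+B'$ on each unit time interval. So each such interval contains a time at which $|\dot\gamma|\le B+B'$. By completeness, the set $\bigcup_{|t|\le1}\phi_t\{|v|\le B+B'\}$ is compact. This bounds $|\dot\gamma|$. ∎

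**Closedness.** Suppose $k_j\to k$ and that $k_j$-minimizers $\gamma_j$ converge in $C^1$ on $[a,b]$ to $\gamma$. Then $\gamma$ is a $k$-minimizer. Indeed, a better competitor could be taken $C^2$ by Tonelli's theorem, and a $C^1$-small change of it would beat $\gamma_j$ for large $j$. With Lemma 1, this shows that $X_k$ is compact. It is clearly invariant.

**Part (1).** Minimize $A_k$ over all curves $[0,n]\to\hat M$ from $\Gamma(-j)$ to $\Gamma(j)$ and over all integers $n\ge1$. By (1), only finitely many $n$ matter. So the minimum is attained by a $k$-minimizer $\gamma_j$.

By Lemma 1 the $\gamma_j$ are uniform quasi-geodesics. By the Morse lemma, we may shift time by integers so that $\gamma_j(0)$ stays at bounded distance from $\Gamma(0)$. The two halves of $\gamma_j$ then stay at bounded distance from the corresponding halves of $\Gamma$.

The speeds are bounded, so the domains exhaust $\mathbb R$ and a subsequence of the initial conditions converges. The limit is a $k$-minimizer from $\Gamma(-\infty)$ to $\Gamma(\infty)$. The Morse lemma gives $\kappa$.

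**Part (2).** Let $\hat X\subset T\hat M\times\mathbb T$ be the preimage of $X_k$. The endpoint map $e:\hat X\to\partial^2G$ is equivariant and onto. It is continuous because the orbits are uniform quasi-geodesics.

Choose $\chi\ge0$ in $C_c(\hat X)$ with $\sum_{h\in G}\chi(h^{-1}z)=1$, and set
$$P(z)=\sum_{h\in G}\chi(h^{-1}z)\;h\cdot\big(e(h^{-1}z),0\big).$$
This is a convex combination in the line $\{e(z)\}\times\mathbb R$. Since $G$ commutes with translations along these lines, $P$ is equivariant. It is also continuous. Define a continuous additive cocycle $a$ by $P(\phi_tz)=g_{a(z,t)}P(z)$.

By cocompactness, $P$ is at bounded distance from the projection to $\hat M$ followed by the natural quasi-isometry $\hat M\to\mathcal G$. Thus $t\mapsto P(\phi_tz)$ is a uniform quasi-geodesic with endpoints $e(z)$. It follows that $a(z,t)\to+\infty$, and that $|a(z,t)|\ge1$ for $t\ge T$, with $T$ independent of $z$. By continuity in $t$, we get $a(z,T)\ge1$.

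Now use Fuller's averaging, as in [BG2]. Put
$$b(z)=\frac1T\int_0^Ta(z,u)\,du,\qquad f(z)=g_{b(z)}P(z).$$
Then $f(\phi_tz)$ is the translate of $P(z)$ by $\frac1T\int_t^{t+T}a(z,u)\,du$. This expression has derivative $a(\phi_tz,T)/T\ge1/T$. So $f$ maps each orbit increasingly onto a whole line, and it descends to the required semiconjugacy.

**Part (3).** Let $L_0=\min L$ and $L_1=\max_{|v|\le4S}L$. Put $d=d(\gamma(a),\gamma(b))$. For $k+L_0>0$, comparison with a curve of speed at most $4S$ gives
$$(k+L_0)(b-a)\le(k+L_1)\Big(\frac d{4S}+1\Big).$$
For large $k$ we have $k+L_1\le2(k+L_0)$. Hence $d\ge2S(b-a)-4S\ge S(b-a)$ when $b-a\ge4$.

By completeness, orbits starting in a fixed compact set have bounded displacement in time 4. So $X_k$ misses that set for large $k$. ∎

## 3. Proof of Theorem B

The idea is that fast minimizers along a geodesic are ordered, as in Aubry–Mather theory. We combine Mather's crossing argument [Ma1] with normal hyperbolicity at high energy. The latter is familiar, for closed geodesics, from work on energy growth such as [DLS].

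For a unit speed geodesic $\Gamma$, let $r$ be the distance to $\Gamma$, and let $\Gamma(\sigma(x))$ be the point of $\Gamma$ nearest to $x$. In curvature $\le-1$, the standard comparison estimates give
$$|d\sigma|\le\frac1{\cosh r},\qquad \operatorname{Hess}(\sinh r)(v,v)\ge\sinh r\,|v|^2\quad(r>0).\tag{3}$$

The Euler–Lagrange equation is $\nabla_t\dot\gamma=Y\dot\gamma+Z$, where $Y$ is skew and $Y,Z$ are $C^1$ in $(x,t)$. So $|\dot\gamma|$ is uniformly Lipschitz in $t$. In particular $L$ is Tonelli, and Theorem A applies with $\hat M=\tilde M$.

Put $\varepsilon=(2k)^{-1/2}$. In this section, $o(1)$ refers to $k\to\infty$ and is uniform in the geodesic, the minimizers and time. A $k$-minimizer *along $\Gamma$* is one defined on $\mathbb R$ with the same ordered endpoints as $\Gamma$.

### 3.1 Fast minimizers are almost geodesics

Use Fermi coordinates $q=(\sigma,y)$, defined by a parallel orthonormal frame along $\Gamma$. On $|y|\le1$, all bounds on coefficients and their derivatives are uniform in $\Gamma$, because $M$ is compact. Use the rescaled time $\tau=t/\varepsilon$, and write $'$ for $d/d\tau$.

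**Lemma 2.** *A $k$-minimizer along $\Gamma$ satisfies $y=O(\varepsilon)$ and $q'=(1,0)+o(1)$.*

*Proof.* Fix an integer $N\ge2$, and let $v_0=|\dot\gamma(t_0)|$. Reparametrize $\gamma|_{[t_0,t_0+N]}$ linearly over $[t_0,t_0+N^*]$, where $N^*\in\{N-1,N,N+1\}$. The resulting $k$-action is
$$\frac{N^2v_0^2}{2N^*}+kN^*+O_N(v_0+1).$$
It is smallest for $N^*=N$. Therefore
$$\frac N{N+1}v_0^2-O_N(v_0+1)\le2k\le\frac N{N-1}v_0^2+O_N(v_0+1).$$
Letting $k\to\infty$ and then $N\to\infty$ gives $\varepsilon v_0=1+o(1)$.

In the time $\tau$, the curve thus has speed $1+o(1)$ and covariant acceleration $O(\varepsilon)$. By (3), where $r>0$,
$$(\sinh r)''\ge\tfrac12\sinh r-C\varepsilon\cosh r.$$
By Lemma 1 and the Morse lemma, $r^*=\sup r$ is finite. If $r^*>0$, evaluate the inequality at a maximum of $\sinh r-\lambda\tau^2$ and let $\lambda\downarrow0$. This gives $\tanh r^*\le2C\varepsilon$, so $y=O(\varepsilon)$.

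Since $y''$ is bounded, interpolation gives $y'=o(1)$. Hence $|\sigma'|=1+o(1)$, and the order of the endpoints fixes the sign. ∎

Up to the factor $1/\varepsilon$, the action $A_0$ is $\int\mathcal L\,d\tau$, where $\mathcal L=\frac12|q'|^2+\varepsilon\theta(q')-\varepsilon^2V$. Its equation is
$$q''=F_0(q,q')+O(\varepsilon).\tag{4}$$
Here $q''=F_0$ is the geodesic equation. The error is $O(\varepsilon)$ in the $C^1$ norm with respect to $(q,q')$, on $|y|\le1$, $|q'|\le2$.

The Christoffel symbols vanish along $\Gamma$. By the Jacobi equation, the derivative of $F_0$ at $((\sigma,0),(1,0))$ is
$$(\delta\sigma,\delta y,\delta q')\mapsto(0,K(\sigma)\delta y),$$
where $K(\sigma)$ is symmetric and uniformly bounded, and $K\ge\mathrm{Id}$.

### 3.2 Ordering

**Lemma 3.** *There is $\rho\in(0,1)$ such that the following holds for large $k$. Let $q_1\not\equiv q_2$ be $k$-minimizers along $\Gamma$ with $\sigma_1(\tau_0)=\sigma_2(\tau_0)$. Then there are two arcs on $[\tau_0-\rho,\tau_0+\rho]$, one from $q_1$ to $q_2$ and one from $q_2$ to $q_1$, whose total action is smaller than that of $q_1$ and $q_2$ on this interval.*

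*Proof.* Translate the variable so that $\tau_0=0$. Put $u=q_2-q_1=(\Delta\sigma,\Delta y)$ and $\eta=|u'(0)|$. Integrate the derivative of the right side of (4) along the segment between the two solutions. By Lemma 2,
$$u''=(0,\bar K(\tau)\Delta y)+f,\qquad |f|\le o(1)(|u|+|u'|),\tag{5}$$
where $\bar K$ is an average of the matrices $K(\sigma)$.

Let $\|\psi\|=\sup_\tau e^{-|\tau|/2}|\psi(\tau)|$ and $W=\|u\|+\|u'\|$. Then $W<\infty$ because $u'$ is bounded, and $\|f\|\le o(1)W$.

Where $\Delta y\ne0$, (5) gives $|\Delta y|''\ge|\Delta y|-|f|$. Take $b>3\|f\|$ and $\psi=b\cosh(\tau/2)$. If $|\Delta y|-\psi$ were positive somewhere, it would have a positive maximum, since $\Delta y$ is bounded. At that point,
$$0\ge|\Delta y|-|f|-\tfrac14\psi>\tfrac34\psi-2\|f\|\cosh(\tau/2)>0,$$
which is absurd. Hence $\|\Delta y\|\le3\|f\|$. Using (5) and $\Delta\sigma(0)=0$, we obtain
$$|u(0)|+\|u''\|\le o(1)W.$$
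Integration gives $\|u'\|\le\eta+2\|u''\|$ and $\|u\|\le|u(0)|+2\|u'\|$. So $W\le4\eta$ for large $k$. In particular $\eta>0$, and on $[-1,1]$,
$$u'(\tau)=u'(0)+o(1)\eta,\qquad u(\tau)=\tau u'(0)+o(1)\eta.\tag{6}$$

Let $\bar q=(q_1+q_2)/2$. Abbreviating $\mathcal L(q,q',\tau)$ to $\mathcal L[q]$, define
$$Q(w)=\int_{-\rho}^{\rho}\big(\mathcal L[\bar q+w/2]+\mathcal L[\bar q-w/2]-2\mathcal L[\bar q]\big)\,d\tau.$$
The Hessian of $\mathcal L$ in $(q,q')$ is uniformly bounded, and its velocity block is uniformly positive. So there are constants $c_1,C_1>0$, independent of $\rho$ and $k$, such that for $C^1$-small $w$,
$$c_1\int|w'|^2-C_1\int|w|^2\le Q(w)\le C_1\int(|w|^2+|w'|^2).$$

Let $w$ be the affine function with $w(-\rho)=-u(-\rho)$ and $w(\rho)=u(\rho)$. For fixed $\rho$, (6) gives $w=\rho u'(0)+o(1)\eta$ and $w'=o(1)\eta$. Both $u$ and $w$ are $C^1$-small on $[-\rho,\rho]$, since $\eta=o(1)$. Therefore
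$$Q(u)-Q(w)\ge2\rho\eta^2\big(c_1-2C_1\rho^2-o(1)\big).$$
This is positive if $\rho$ is fixed small and $k$ is large. The arcs $\bar q\pm w/2$ are as required. ∎

For a $k$-minimizer $\gamma$ along $\Gamma$, let $t_\gamma(\sigma)$ be the original time at which its first Fermi coordinate equals $\sigma$. By Lemma 2,
$$dt_\gamma/d\sigma=\varepsilon(1+o(1)).\tag{7}$$

**Lemma 4.** *For large $k$ and any two $k$-minimizers $\gamma_1,\gamma_2$ along $\Gamma$, the function $D=t_{\gamma_2}-t_{\gamma_1}$ has oscillation at most 2.*

*Proof.* Otherwise $D$ takes distinct integer values $i$ and $j$ at points $\sigma_-<\sigma_+$. By (7), $\sigma_+-\sigma_-\ge1/\varepsilon$. Put $t_\pm=t_{\gamma_1}(\sigma_\pm)$.

Apply Lemma 3 to $\gamma_1$ and $\gamma_2(\cdot+i)$ at time $t_-$, and to $\gamma_1$ and $\gamma_2(\cdot+j)$ at time $t_+$. In each pair the curves are distinct, because $D$ is not constant. The two surgery intervals are disjoint on each curve, by (7).

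Consider the segments
$$\gamma_1|_{[t_--\rho\varepsilon,\;t_++\rho\varepsilon]},\qquad\gamma_2|_{[t_-+i-\rho\varepsilon,\;t_++j+\rho\varepsilon]}.$$
Exchange their middle parts, using the four new arcs and integer time shifts. We obtain two curves with the same respective endpoints, and the same endpoint times modulo 1. Their total duration is unchanged and their total action is smaller. This contradicts the $k$-minimality of one of the two segments. ∎

### 3.3 The speed depends continuously on the level

Fix $k_0>c$ such that, for $k\ge k_0$, the lemmas above hold and $dt_\gamma/d\sigma\in[\varepsilon/2,2\varepsilon]$.

For $v\in T^1M$ and $R>0$, let $\mathcal T_k(v,R)$ be the set of values $t_\gamma(R)-t_\gamma(0)$, where $\gamma$ ranges over the $k$-minimizers along a lift of the geodesic of $v$. This set is nonempty by Theorem A. It has diameter at most 2 by Lemma 4.

The correspondence $(k,v)\mapsto\mathcal T_k(v,R)$ has closed graph. To see this, normalize $t_\gamma(0)\in[0,1]$ and pass to a limit of minimizers, using the closedness proved in §2. The limit stays at bounded distance from the limit geodesic and moves forward along it.

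Consequently, for given $k$ and $R$, there is a neighborhood $U$ of $k$ in $[k_0,\infty)$ with the following property. For all $k^*\in U$ and all $v$, any element of $\mathcal T_{k^*}(v,R)$ is within 3 of any element of $\mathcal T_k(v,R)$. Otherwise, compactness of $T^1M$ would give a set $\mathcal T_k(v,R)$ of diameter at least 3.

Let $\gamma$ be a $k$-minimizer and $\gamma^*$ a $k^*$-minimizer along the same geodesic, with $k^*\in U$. Summing over consecutive intervals of length $R$ gives
$$\limsup_{|\sigma|\to\infty}\frac{|t_\gamma(\sigma)-t_{\gamma^*}(\sigma)|}{|\sigma|}\le\frac3R.\tag{8}$$

**Part (1).** Fix $\Gamma$. By Lemma 4, the number
$$1/\bar s(\gamma)=\liminf_{\sigma\to\infty}t_\gamma(\sigma)/\sigma$$
depends only on $k$. By (8) it is continuous in $k$, and it lies in $[\varepsilon/2,2\varepsilon]$. So $\bar s$ takes every value $s\ge s_0:=2\sqrt{2k_0}$. Lemma 2 gives $d_H(\gamma,\Gamma)=O(\varepsilon)=O(1/s)$.

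**Part (2).** The function $T_k(v,R)=\max\mathcal T_k(v,R)$ is upper semicontinuous in $v$, increasing in $R$, and at most $2\varepsilon R$. It is subadditive:
$$T_k(v,R+R')\le T_k(v,R)+T_k(g_Rv,R').$$
By Kingman's theorem and ergodicity, both $T_k(v,R)/R$ and $T_k(g_{-R}v,R)/R$ converge $m$-almost everywhere to the constant
$$\vartheta(k)=\lim_{R\to\infty}\frac1R\int T_k(\cdot,R)\,dm.$$
By Lemma 4, every $k$-minimizer along such a geodesic satisfies $t_\gamma(\sigma)/\sigma\to\vartheta(k)$ as $\sigma\to\pm\infty$.

Applying (8) to a geodesic that is typical for both $k$ and $k^*$ shows that $\vartheta$ is continuous. Since $\vartheta(k)\in[\varepsilon/2,2\varepsilon]$, we can choose $k$ with $\vartheta(k)=1/s$. Then $\sigma(\gamma(t))=st+o(|t|)$, as required. ∎

## 4. Gaps at arbitrarily high speeds

Let $x_0\approx0.45$ be the minimum point of $x^2-\sin x$.

**Proposition 5.** *Every closed oriented hyperbolic surface carries a smooth autonomous Lagrangian satisfying the Boyland–Golé hypotheses, and a geodesic $\Gamma$, with the following property. No minimizer $\gamma$ at bounded distance from $\Gamma$, with the same ordered endpoints, has $|\bar s(\gamma)-2\pi j|<x_0$ for any integer $j\ge1$.*

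*Proof.* Let $\Gamma$ be a lift of a nonseparating simple closed geodesic. Choose a closed one-form $\omega$ equal to $d\sigma$ in a collar of that geodesic. Let $c_+$ and $c_-$ be two distinct equidistant curves in the collar. Choose smooth data as follows:

* a vector field $X$ tangent to $c_\pm$, with $\omega(X)=1$ there;
* a function $\chi:M\to[-1,1]$ equal to $\pm1$ on $c_\pm$;
* a function $U\ge0$ vanishing exactly on $c_+\cup c_-$.

Set
$$L=1+\omega(v)^2-\chi\sin\omega(v)+|v-\omega(v)X|^2+U.$$
Its fiber Hessian is at least the positive definite form $\omega(w)^2+2|w-\omega(w)X|^2$. Also $L\ge C|v|^2$ for some $C>0$. The flow is complete by conservation of energy.

Fix $j$ and write $x=\omega(v)-2\pi j$. The Lagrangian
$$L_j=\big(x^2-\chi\sin x-x_0^2+\sin x_0\big)+|v-\omega(v)X|^2+U$$
differs from $L$ by a constant and a closed one-form, so it has the same minimizers. It is nonnegative. It vanishes exactly on the tangent lifts of the two curves $c_\pm$, traversed with $\omega(v)=2\pi j\pm x_0$.

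Suppose $\gamma$ is as in the statement, with $|\bar s(\gamma)-2\pi j|<x_0$. Choose $t_i\to\infty$ with $\delta(\gamma;0,t_i)\to\bar s(\gamma)$. For large $i$, we can join $\gamma(0)$ to $\gamma(t_i)$ in time $t_i$ by following a lift of $c_-$ and then a lift of $c_+$ at the above speeds, with three connecting arcs of unit duration and bounded length. These competitors have bounded $L_j$-action. Hence $\int_0^\infty L_j(\gamma,\dot\gamma)\,dt<\infty$.

The orbit lies on a compact energy level, so the integrand is uniformly continuous and tends to 0. The orbit therefore converges to one component of $\{L_j=0\}$, and $\omega(\dot\gamma)\to2\pi j\pm x_0$. On $\tilde M$, the form $\omega$ has a Lipschitz primitive equal to arclength on $\Gamma$. Thus $\bar s(\gamma)=2\pi j\pm x_0$, a contradiction. ∎

## 5. Proof of Theorem C

Without convexity we cannot use minimizers. We obtain orbits from a minimax, which controls their total action but not the action of their subsegments. We compensate by counting *signed* progress along a geodesic, so that backtracking cancels.

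Put
$$\ell_+=\ell-\inf\ell+1,\qquad\Lambda(s)=\sup(s|p|-H)-\inf\ell+1.$$
By (H), these are finite, and for every $\epsilon>0$ there is $C_\epsilon$ with
$$|\partial_pH|\le\epsilon\,\ell_++C_\epsilon.\tag{9}$$

### 5.1 Orbit segments with an action bound

Existence results of the following type are usually proved with Floer homology; see [AF] and [MS]. We give a finite-dimensional proof.

**Lemma 6.** *Let $x,y\in\tilde M$, let $n\ge1$, and put $s=d(x,y)/n$. There is a Hamiltonian orbit $z:[0,n]\to T^*\tilde M$ from the fiber over $x$ to the fiber over $y$ with $\int_0^n\ell_+\,dt\le n\Lambda(s)$.*

We use Rabinowitz's saddle point theorem [Ra] under Cerami's compactness condition [BBF], in the following form. Let $\mathcal A$ be $C^1$ on a finite-dimensional space $E^-\oplus E^+$. Suppose that it is bounded below on $E^+$ and tends to $-\infty$ at infinity on $E^-$. Suppose also that every sequence $Z_j$ with $\mathcal A(Z_j)$ bounded and $(1+|Z_j|)\,|d\mathcal A(Z_j)|\to0$ is bounded. Then $\mathcal A$ has a critical point with value at most $\max_{E^-}\mathcal A$.

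*Proof of Lemma 6.* Identify $\tilde M$ with Euclidean space by $\exp_x$. Since the curvature is negative, the Euclidean norm of a tangent vector is at most its Riemannian norm. The two agree on radial vectors.

Let $h=n/N$, $t_i=ih$, $q_0=x$, $q_N=y$ and $z_i=(q_i,p_i)$. Consider
$$\mathcal A=\sum_{i=0}^{N-1}\big[p_i\cdot(q_{i+1}-q_i)-hH(z_i,t_i)\big]$$
as a function of $p_0,\dots,p_{N-1},q_1,\dots,q_{N-1}$. It satisfies
$$\mathcal A-\sum_ip_i\cdot\partial_{p_i}\mathcal A=h\sum_i\ell(z_i,t_i).\tag{10}$$

*Compactness for fixed $N$.* Along a sequence as in the saddle point theorem, (10) is bounded. By (H), the Riemannian norms of all the $p_i$ are bounded. So are those of $\partial_pH(z_i,t_i)$, since $M$ is compact. Now
$$\partial_{p_i}\mathcal A=q_{i+1}-q_i-h\,\partial_pH(z_i,t_i)\to0.$$
Hence the $q_i$ are bounded, and so the $p_i$ are also bounded in the Euclidean norm.

*A critical point.* Take as origin the configuration with $p=0$ and with the $q_i$ equally spaced on the segment from $x$ to $y$. Let $E^-$ be the space of $p$-directions and $E^+$ the space of $q$-directions.

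On $E^+$ we have $\mathcal A\ge-n\max H|_{p=0}$. On $E^-$ the function tends to $-\infty$ and is at most $n\sup(s|p|-H)$. So there is a critical point below this bound. It satisfies
$$q_{i+1}-q_i=h\,\partial_pH(z_i,t_i),\qquad p_i-p_{i-1}=-h\,\partial_qH(z_i,t_i),\tag{11}$$
for $0\le i<N$ and $1\le i<N$ respectively. By (10), it also satisfies
$$h\sum_i\ell_+(z_i,t_i)\le n\Lambda(s).\tag{12}$$

*Passage to the limit.* Let $q^N$ be the piecewise linear interpolation of the $q_i$. By (9), (11) and (12),
$$|q^N(t)-q^N(t')|\le\epsilon n\Lambda(s)+C_\epsilon|t-t'|$$
for every $\epsilon>0$. So the $q^N$ lie in a fixed ball. A subsequence converges uniformly to a continuous path $q$ from $x$ to $y$.

Fix a small $\delta>0$. By (12), for large $N$ there is an index with $t_i\ge n-\delta$ and $\ell_+(z_i,t_i)\le2n\Lambda(s)/\delta$. Along a subsequence, these points $(z_i,t_i)$ converge.

Now read (11) backwards. If $p_i$ lies in a given bounded set, the second equation gives $p_{i-1}-p_i=O(h)$. Since $q_{i-1}$ lies in the fixed ball, the first equation then gives $q_{i-1}-q_i=O(h)$. Thus
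$$z_{i-1}=z_i-hX_H(z_i,t_i)+O(h^2),$$
uniformly for $z_i$ in bounded sets.

This is Euler's scheme in backward time. By completeness, the true orbit through the limit point exists on $[0,n]$. The discrete Gronwall inequality shows that the discrete orbits converge to it uniformly on $[0,n-\delta]$.

A diagonal argument as $\delta\to0$ gives a single orbit $z$, defined on $[0,n]$. Its projection equals $q$ on $[0,n)$, and hence at $n$ by continuity. Finally, (12) gives $\int_0^{n-\delta}\ell_+\,dt\le n\Lambda(s)$ for every $\delta$. ∎

### 5.2 Construction of the measure

Let
$$\mathcal Y=(T^*\tilde M\times\mathbb T\times\partial^2\tilde M)/\pi_1M.$$
A point of $\mathcal Y$ consists of a phase point and an oriented geodesic $\Gamma$. Let $\Phi_t$ move the phase point by the Hamiltonian flow and leave $\Gamma$ fixed. Define three continuous maps on $\mathcal Y$:

* $r$, the distance from the base point to $\Gamma$;
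* $P\in T^1M$, the unit tangent vector of $\Gamma$ at the nearest point;
* $w=d\sigma(\partial_pH)$, the signed speed of that nearest point.

The sets $\{|p|\le R,\ r\le R\}$ are compact and exhaust $\mathcal Y$. By (3), $|w|\le|\partial_pH|/\cosh r$. Together with (H), this gives
$$w/\ell_+\to0\quad\text{at infinity in }\mathcal Y.\tag{13}$$

Fix an $m$-generic geodesic $\Gamma$, and put $\Lambda=\Lambda(2s)$. Lemma 6 gives an orbit segment from $\Gamma(0)$ to $\Gamma(2sn)$ in time $n$. Pair it with $\Gamma$, and let $\nu_n$ be the normalized time measure on the resulting orbit segment of $\Phi$. Then $\int\ell_+\,d\nu_n\le\Lambda$.

For $F\in C(T^1M)$, the substitution rule, which does not require $\sigma(t)$ to be monotone, gives
$$\int(F\circ P)\,w\,d\nu_n=\frac1n\int_0^{2sn}F(\dot\Gamma(\sigma))\,d\sigma\longrightarrow2s\int F\,dm.\tag{14}$$

Let $\nu$ be a vague limit of a subsequence of the $\nu_n$. It is $\Phi$-invariant, has mass at most 1, and satisfies $\int\ell_+\,d\nu\le\Lambda$. Mass may escape in the limit. However, the measures $\ell_+\nu_n$ are bounded, so (13) lets us pass to the limit in (14). We obtain the identity of finite signed measures
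$$P_*(w\nu)=2s\,m.\tag{15}$$

Let $\mathcal B\subset\mathcal Y$ be the set where $P$ is $m$-generic. It is Borel and $\Phi$-invariant. By (15), $\int_{\mathcal B}w\,d\nu=2s$. Therefore $\nu(\mathcal B)>0$ and
$$\int_{\mathcal B}\Big(w-s-\frac s\Lambda\,\ell_+\Big)\,d\nu\ge0.$$
By ergodic decomposition, there is an ergodic probability measure $\lambda$, carried by $\mathcal B$, with $\int\ell_+\,d\lambda<\infty$ and
$$s':=\int w\,d\lambda\ge s+\frac s\Lambda\int\ell_+\,d\lambda.$$
Apply (9) with $\epsilon=s/(2\Lambda)$. Since $|w|\le|\partial_pH|$, we get
$$\int\ell_+\,d\lambda\le\frac{2\Lambda C_\epsilon}{s},\qquad s\le s'\le\int|\partial_pH|\,d\lambda\le2C_\epsilon.$$
These bounds do not depend on $m$, and they give the constant $S$.

By Birkhoff's theorem, $\sigma(t)=s't+o(|t|)$ along $\lambda$-almost every orbit. Along orbits, $r$ is locally Lipschitz, and its derivative is bounded by the integrable function $|\partial_pH|$. So $r(\Phi_t\,\cdot)/t$ also converges almost everywhere as $t\to\pm\infty$. By Poincaré recurrence, the limits are zero.

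Thus almost every orbit stays within $o(|t|)$ of the point $\Gamma(s't)$ on its own geodesic, and that geodesic is $m$-generic. The projection $\mu$ of $\lambda$ to $T^*M\times\mathbb T$ is ergodic and tracks $m$ with speed $s'$.

### 5.3 The factor map and the entropy

This step uses only that $\mu$ is ergodic, has integrable velocity, and tracks $m$ with speed $s'$.

The tracked geodesic has endpoints $\gamma(\pm\infty)$, so it is a Borel function of the phase point $z$. Let $P(z)$ be its unit tangent vector at the point nearest to $\gamma(0)$. Put $a(z,t)=\sigma(\gamma(t))-\sigma(\gamma(0))$. Then
$$P(\phi_tz)=g_{a(z,t)}P(z),\qquad a(z,t)=s't+o(|t|).$$
Define
$$b(z)=\sup_{u\le0}\big(a(z,u)-s'u/2\big)<\infty,\qquad f(z)=g_{b(z)}P(z).$$
The cocycle identity gives $f(\phi_tz)=g_{\alpha(z,t)}f(z)$, where
$$\alpha(z,t)=\frac{s't}2+\sup_{u\le t}\Big(a(z,u)-\frac{s'u}2\Big)-b(z).$$

This function of $t$ is locally Lipschitz, and $\alpha(z,t)/t\to s'$. Its derivative equals $\beta(\phi_tz)$ for almost every $t$, where
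$$\beta(z):=\limsup_{j\to\infty}j\,\alpha(z,1/j)\in\big[s'/2,\ s'/2+|\dot\gamma(0)|\big].$$
So $\alpha(z,\cdot)$ is an increasing homeomorphism. Also $\beta$ is integrable, and $\int\beta\,d\mu=s'$ by Birkhoff's theorem.

Define the time change $\psi$ by $\psi_{\alpha(z,t)}z=\phi_tz$. By the standard theory of time changes and Abramov's formula [Ab], [To], it preserves the probability measure $\mu'=\beta\mu/s'$, and $h_\mu(\phi)=s'h_{\mu'}(\psi)$.

Since $f\circ\psi_t=g_t\circ f$, the measure $f_*\mu'$ is invariant under the geodesic flow. It is carried by $m$-generic vectors, so it equals $m$. As $\mu'$ is equivalent to $\mu$, this proves (1) and (2). Since $(g,m)$ is a factor of $(\psi,\mu')$, it also proves (3). ∎

### 5.4 Proof of Corollary D

Write $\Sigma=\{F=1\}$, with $F$ positively homogeneous of degree one. Let $H=\chi(F)$, where $\chi$ is smooth and nondecreasing, vanishes near 0, and equals $u^2/2$ for $u\ge1$. For $F\ge1$ we have $\ell=F^2/2$ and $|\partial_pH|\le CF$. Since $F$ is conserved, (H) holds.

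Apply Theorem C with $s=1$. The ergodic measure $\mu$ lies on a single level $F=u$. Its speed is positive, so $\chi'(u)>0$. The bound on $\int\ell\,d\mu$ bounds $u$ independently of $m$.

The map $(x,p,t)\mapsto(x,p/u)$ carries the Hamiltonian flow on this level to the Reeb flow, run at the constant rate $\chi'(u)$. So the image of $\mu$ is ergodic for the Reeb flow and tracks $m$ with speed $s'/\chi'(u)$. This speed is bounded below independently of $m$. Now §5.3 gives (1)–(3). ∎
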